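\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{REM}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Concentration bounds by a one-step recursion]
{Concentration Bounds for Stochastic Approximations by a One-Step Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gaussian deviation bounds of Frikha and Menozzi
for Euler like schemes and Robbins-Monro algorithms. Each scheme is examined
over a single step, and one scalar recursion then yields both the concentration
constant and the bias. No martingale decomposition, iterated kernel or flow
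estimate is needed. We recover the original constant for the algorithm and a
smaller one for the Euler scheme. The bias estimate attached to the original
theorem is false as printed. We give a counterexample and prove a corrected
estimate with the same rates.
\end{abstract}
\subjclass[2020]{60H35, 65C30, 65C05, 62L20}
\keywords{Gaussian concentration, Euler scheme, Robbins-Monro algorithm,
non asymptotic bounds}
\maketitle

\section{Statement of the Problem}

Let $Y,Y_1,Y_2,\dots$ be i.i.d.\ random vectors in $\R^q$. They drive a
recursion
\begin{equation}\label{SCHEME}
\xi_n=\Phi_n(\xi_{n-1},Y_n),\qquad n\ge1,
\end{equation}
where the maps $\Phi_n:\R^d\times\R^q\to\R^d$ are Borel and $\xi_0\in\R^d$ is
deterministic. Write $|\cdot|$ for the Euclidean norm and $[f]_1$ for the
Lipschitz constant of $f$. An integrable random vector $Z$ has the
\emph{Gaussian concentration property} with constant $\beta\ge0$ if
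\begin{equation}\tag{$GC(\beta)$}
\E\bigl[e^{f(Z)}\bigr]\le\exp\Bigl(\E[f(Z)]+\frac{\beta}{4}[f]_1^2\Bigr)
\quad\text{for every real Lipschitz function }f.
\end{equation}
Throughout, $Y$ satisfies $GC(\alpha)$ for some $\alpha>0$. This is the
hypothesis of \cite{FM}, with the Laplace parameter absorbed into $f$. The
choice $f=|\cdot|$ shows that $Y$ has moments of all orders.

Frikha and Menozzi \cite[Theorems 2.1 and 2.2]{FM} proved Gaussian deviation
bounds for two schemes of type \eqref{SCHEME}. We reprove both bounds without
using any result from the literature on concentration. One step of a scheme is
summarized by two numbers: its Lipschitz constant $s_n$ in the innovation, and
its Lipschitz constant \emph{in mean} $\rho_n$ in the state. Set
\begin{equation}\label{REC}
v_0=0,\qquad v_n=\rho_n^2\,v_{n-1}+s_n^2.
\end{equation}
We show by induction that $\xi_n$ satisfies $GC(\alpha v_n)$. The induction
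hypothesis covers all Lipschitz functions at once, so the test function never
has to be followed along the scheme. The same recursion controls the bias of
the algorithm.

The conditioning in the inductive step is not new. It is that of Djellout,
Guillin and Wu \cite[Proposition 2.10]{DGW} for homogeneous contracting chains,
and it is a variant of the tensorization of Laplace functionals
\cite[Chapter 1]{Led}. Unrolling our induction gives a time-dependent form of
the chain of inequalities in \cite{DGW}. Transport inequalities have also been
propagated along stochastic gradient iterates in \cite{GNS}. What we offer is a
complete proof with fewer objects and fewer estimates than those described
below, not a new concentration principle.

\subsection{Euler like Scheme of a Diffusion}

Fix $T>0$ and an integer $N\ge1$, and put $\Delta=T/N$, $t_n=n\Delta$. The
equation $dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t$, with $W$ a Brownian motion in
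$\R^q$, is discretized by
\begin{equation}\label{EULER}
X^\Delta_0=x\in\R^d,\qquad
X^\Delta_{t_n}=X^\Delta_{t_{n-1}}+\Delta\,b(t_{n-1},X^\Delta_{t_{n-1}})
+\sqrt\Delta\,\sigma(t_{n-1},X^\Delta_{t_{n-1}})Y_n .
\end{equation}
For this scheme $Y$ is centered with identity covariance, and we assume:
\begin{trivlist}
\item[{\bf(A)}] $b$ and $\sigma$ are Lipschitz in space, uniformly in time, and
$\sigma$ is bounded.
\end{trivlist}
The supremum $|\sigma|_\infty$ and the spatial Lipschitz constant $[\sigma]_1$
refer to the operator norm. We write $[\sigma]_{\HS}$ for the spatial Lipschitz
constant in the Hilbert-Schmidt norm $\|\cdot\|_{\HS}$, so that
$[\sigma]_{\HS}^2\le q[\sigma]_1^2$. The quantity to be bounded is the
Monte-Carlo error in the computation of $\E[f(X_T^\Delta)]$.

Gaussian bounds were obtained by Malrieu and Talay \cite{MT} for constant
$\sigma$, and by Lemaire and Menozzi \cite{LM}, up to a bias, under
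non-degeneracy conditions. Under {\bf(A)} alone, the proof in \cite{FM}
decomposes $f(X_T^\Delta)$ into martingale increments. It bounds them through
the flow of the scheme, using the Burkholder-Davis-Gundy inequality and
Gronwall's lemma.

The shortest complete proofs we know are that of Fathi and Frikha \cite{FF},
specialized to bounded $\sigma$, and, for Gaussian increments, that of Pag\`es
\cite[Chapter 7]{Pag}. They introduce the iterated transition kernels
$P_{k,N}$, estimate the Lipschitz constant of each $P_{k,N}f$, and iterate
backwards on the Laplace transform. Here Proposition \ref{ABSTRACT} replaces
these three stages for both schemes together. What remains specific to
\eqref{EULER} is the expansion of one square, which also underlies condition
(3.6) of \cite{DGW}.

\subsection{Robbins-Monro Algorithm}

Let $H:\R^d\times\R^q\to\R^d$, let $h(\theta)=\E[H(\theta,Y)]$, and let
$\theta^*$ be the zero of $h$. Given deterministic steps $\gamma_n\ge0$, the
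algorithm is
\begin{equation}\label{RM}
\theta_n=\theta_{n-1}-\gamma_nH(\theta_{n-1},Y_n),\qquad\theta_0\in\R^d .
\end{equation}
The hypotheses are those of \cite{FM}:
\begin{trivlist}
\item[{\bf(HL)}] $H$ is Lipschitz, with constant $[H]_1$.
\item[{\bf(HUA)}] $h$ is $C^1$ and, for some $\ul>0$,
$\langle Dh(\theta)u,u\rangle\ge\ul|u|^2$ for all $\theta,u\in\R^d$.
\end{trivlist}
The usual conditions $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$ will not
be needed. There are two quantities to control: the \emph{bias}
$\delta_N=\E|\theta_N-\theta^*|$, and the deviation of $|\theta_N-\theta^*|$
above $\delta_N$.

For the deviation, \cite{FM} and \cite{FF} repeat their respective methods with
new Lipschitz estimates. Both treat the bias as a separate problem, by
linearizing $h$ and isolating martingale increments. Here it follows from the
two one-step estimates already used for the deviation. Mean square recursions
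of this kind are classical, see for instance \cite{MB}. For deviation bounds
under other assumptions we refer to \cite{FAD} and \cite{Cha}.

\section{Main Results}

When $w=0$, the expression $\exp(-r^2/w)$ means $0$ if $r>0$ and $1$ if $r=0$.

\subsection{Deviations for the Euler Scheme}

\begin{THM}[Euler scheme]\label{THM_EULER}
Assume {\bf(A)}. Let $f:\R^d\to\R$ be Lipschitz and let
$(X_T^\Delta)^1,\dots,(X_T^\Delta)^M$ be independent copies of $X_T^\Delta$,
$M\ge1$. For every $r\ge0$,
\[
\P\Bigl[\Bigl|\frac1M\sum_{j=1}^Mf\bigl((X_T^\Delta)^j\bigr)
-\E[f(X_T^\Delta)]\Bigr|\ge r\Bigr]
\le2\exp\Bigl(-\frac{Mr^2}{T\Psi_0}\Bigr),
\]
where
$\Psi_0=\alpha[f]_1^2|\sigma|_\infty^2
\exp\bigl((2[b]_1+[\sigma]_{\HS}^2)T\bigr)$.
\end{THM}

Theorem 2.1 of \cite{FM} is the same inequality with $\Psi_0$ replaced by
\[
\Psi=4\alpha[f]_1^2|\sigma|_\infty^2
\exp\bigl(2([b]_1+c[\sigma]_1(1\vee c[\sigma]_1))T\bigr),
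\]
for some $c=c(q)$. With $c=\sqrt q$ we have $\Psi_0\le\Psi/4$, so that theorem
follows. It also follows if $|\sigma|_\infty$ and $[\sigma]_1$ are read in the
Hilbert-Schmidt norm, which can only increase $\Psi$.

\subsection{Deviations and Bias for the Robbins-Monro Algorithm}

\begin{THM}[Robbins-Monro algorithm]\label{THM_RM}
Assume {\bf(HL)} and {\bf(HUA)}, and set
\[
\rho_n^2=1-2\ul\gamma_n+[H]_1^2\gamma_n^2,\qquad
\Pi_N=\prod_{n=1}^N\rho_n^2,\qquad
v_N=[H]_1^2\sum_{k=1}^N\gamma_k^2\prod_{n=k+1}^N\rho_n^2 .
\]
For every $N\ge1$ and $r\ge0$,
\begin{equation}\label{DEV}
\P\bigl[|\theta_N-\theta^*|\ge r+\delta_N\bigr]
\le\exp\Bigl(-\frac{r^2}{\alpha v_N}\Bigr).
\end{equation}
Furthermore, with $F(y)=\E|y-Y|$ and $\sigma_Y^2=\E[F(Y)^2]<\infty$,
\begin{equation}\label{BIAS}
\delta_N^2\le\E\bigl[|\theta_N-\theta^*|^2\bigr]
\le\Pi_N|\theta_0-\theta^*|^2+\sigma_Y^2\,v_N .
\end{equation}
\end{THM}

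If no $\rho_n$ vanishes, then $v_N=[H]_1^2\Pi_N\sum_{k=1}^N\gamma_k^2/\Pi_k$.
Thus \eqref{DEV} is exactly the deviation bound of \cite[Theorem 2.2]{FM}.

\begin{REM}[The printed bias estimate]\label{REM_BIAS}
With $\Gamma_n=\gamma_1+\dots+\gamma_n$, Theorem 2.2 of \cite{FM} also asserts
that $\delta_N\le B_N$, where
\[
B_N=e^{-\ul\Gamma_N}|\theta_0-\theta^*|
+[H]_1\sigma_Y\Bigl(\sum_{k=1}^Ne^{-2\ul(\Gamma_N-\Gamma_k)}
\gamma_k^2\Bigr)^{1/2}.
\]
We do not prove this, because it is false in general (Appendix \ref{COUNTER}).
Since $\rho_n^2\le\exp(-2\ul\gamma_n+[H]_1^2\gamma_n^2)$, inequality
\eqref{BIAS} gives instead
\[
\delta_N\le\exp\Bigl(\frac{[H]_1^2}{2}\sum_{n=1}^N\gamma_n^2\Bigr)B_N .
\]
The extra factor is bounded when $\sum\gamma_n^2<\infty$, as is assumed in
\cite{FM}, so every rate of convergence deduced from $B_N$ remains valid. A
correction of this type is already present in \cite[Proposition 4.4]{FF}. For
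gradient algorithms with small steps the factor can be dropped
(Appendix \ref{GRADIENT}).
\end{REM}

\section{Concentration Properties of a General Scheme}

\begin{PROP}[Propagation of Gaussian concentration]\label{ABSTRACT}
Suppose that for $1\le n\le N$ there are $s_n,\rho_n\ge0$ such that, for all
$x,x'\in\R^d$ and $y,y'\in\R^q$,
\begin{align}
|\Phi_n(x,y)-\Phi_n(x,y')|&\le s_n|y-y'|,\label{LY}\\
\E|\Phi_n(x,Y)-\Phi_n(x',Y)|&\le\rho_n|x-x'|.\label{LX}
\end{align}
Let $v_N=\sum_{k=1}^Ns_k^2\prod_{n=k+1}^N\rho_n^2$ be the solution of
\eqref{REC}. Then $\xi_N$ satisfies $GC(\alpha v_N)$. Consequently, for
independent copies $\xi_N^1,\dots,\xi_N^M$, any Lipschitz $f$ and any $r\ge0$,
\begin{equation}\label{TAIL}
\P\Bigl[\frac1M\sum_{j=1}^Mf(\xi_N^j)-\E[f(\xi_N)]\ge r\Bigr]
\le\exp\Bigl(-\frac{Mr^2}{\alpha v_N[f]_1^2}\Bigr).
\end{equation}
\end{PROP}

\begin{proof}
The constant $\xi_0$ satisfies $GC(0)$. Suppose that $\xi_{n-1}$ satisfies
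$GC(\alpha v_{n-1})$. It is independent of $Y_n$, so
$\E|\xi_n|\le|\Phi_n(0,0)|+s_n\E|Y|+\rho_n\E|\xi_{n-1}|<\infty$. Let $f$ be
Lipschitz and put $g(x)=\E[f(\Phi_n(x,Y))]$. The function $f(\Phi_n(x,\cdot))$
is $s_n[f]_1$-Lipschitz by \eqref{LY}, and $g$ is $\rho_n[f]_1$-Lipschitz by
\eqref{LX}. Integrating first in $Y_n$ and then in $\xi_{n-1}$,
\[
\E\bigl[e^{f(\xi_n)}\bigr]
\le e^{\alpha s_n^2[f]_1^2/4}\,\E\bigl[e^{g(\xi_{n-1})}\bigr]
\le\exp\Bigl(\E[g(\xi_{n-1})]
+\frac\alpha4\,(s_n^2+\rho_n^2v_{n-1})[f]_1^2\Bigr).
\]
As $\E[g(\xi_{n-1})]=\E[f(\xi_n)]$, this is $GC(\alpha v_n)$ for $\xi_n$.

Now put $w=\alpha v_N[f]_1^2$. By Markov's inequality, independence, and
$GC(\alpha v_N)$ applied to $\lambda f$, the probability in \eqref{TAIL} is at
most $\exp(M(w\lambda^2/4-\lambda r))$ for every $\lambda\ge0$. Take
$\lambda=2r/w$, or let $\lambda\to\infty$ if $w=0$.
\end{proof}

By the Cauchy-Schwarz inequality, it is enough to check \eqref{LX} in mean
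square.

\section{Euler Scheme: Proof of Theorem \ref{THM_EULER}}

Here $\Phi_n(x,y)=x+\Delta b(t_{n-1},x)+\sqrt\Delta\,\sigma(t_{n-1},x)y$, so
\eqref{LY} holds with $s_n^2=\Delta|\sigma|_\infty^2$. Since $Y$ is centered
with identity covariance, $\E[|u+AY|^2]=|u|^2+\|A\|_{\HS}^2$ for any vector $u$
and matrix $A$. Hence, with $K=2[b]_1+[\sigma]_{\HS}^2$,
\[
\E\bigl[|\Phi_n(x,Y)-\Phi_n(x',Y)|^2\bigr]
\le\bigl((1+\Delta[b]_1)^2+\Delta[\sigma]_{\HS}^2\bigr)|x-x'|^2
\le e^{K\Delta}|x-x'|^2 .
\]
Thus \eqref{LX} holds with $\rho_n^2=e^{K\Delta}$, and
$v_N\le T|\sigma|_\infty^2e^{KT}$. Apply \eqref{TAIL} to $f$ and to $-f$. \qed

\section{Robbins-Monro Algorithm: Proof of Theorem \ref{THM_RM}}

Here $\Phi_n(\theta,y)=\theta-\gamma_nH(\theta,y)$, so \eqref{LY} holds with
$s_n=\gamma_n[H]_1$. Integrating {\bf(HUA)} along a segment gives
$\langle\theta-\theta',h(\theta)-h(\theta')\rangle\ge\ul|\theta-\theta'|^2$.
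Expanding the square,
\[
\E\bigl[|\Phi_n(\theta,Y)-\Phi_n(\theta',Y)|^2\bigr]
\le\bigl(1-2\ul\gamma_n+[H]_1^2\gamma_n^2\bigr)|\theta-\theta'|^2 .
\]
In particular the factor on the right is non-negative, and \eqref{LX} holds
with the $\rho_n$ of the theorem. Inequality \eqref{TAIL} with $M=1$ and
$f=|\cdot-\theta^*|$ is \eqref{DEV}.

For the bias, note that $\sigma_Y<\infty$ because $F(y)\le|y|+\E|Y|$. Fix
$\theta$ and let $Z=\Phi_n(\theta,Y)$. Since $\E[\Phi_n(\theta^*,Y)]=\theta^*$,
\eqref{LX} gives $|\E[Z]-\theta^*|\le\rho_n|\theta-\theta^*|$, while \eqref{LY}
gives $|Z-\E[Z]|\le s_nF(Y)$. Therefore
\begin{equation}\label{MSE}
\E\bigl[|Z-\theta^*|^2\bigr]
=|\E[Z]-\theta^*|^2+\E\bigl[|Z-\E[Z]|^2\bigr]
\le\rho_n^2|\theta-\theta^*|^2+\sigma_Y^2s_n^2 .
\end{equation}
Integrate in $\theta$ against the law of $\theta_{n-1}$, which is independent
of $Y_n$. Comparison with \eqref{REC} gives \eqref{BIAS} by induction. \qed

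\appendix
\section{Technical Remarks on the Bias}

This appendix only justifies Remark \ref{REM_BIAS}. It is not used in the
proofs above.

\subsection{A counterexample to $\delta_N\le B_N$}\label{COUNTER}

Take $d=2$, any positive steps, any admissible $Y$, and
\[
H(\theta,y)=A\theta,\qquad A=\begin{pmatrix}1&-2\\2&1\end{pmatrix}.
\]
The hypotheses hold with $\ul=1$, $[H]_1=\sqrt5$ and $\theta^*=0$. Since
$|(I-\gamma A)\theta|^2=(1-2\gamma+5\gamma^2)|\theta|^2$, we have
$\delta_N=\Pi_N^{1/2}|\theta_0|$. So the coefficient $\Pi_N$ in \eqref{BIAS}
cannot be lowered. For $\gamma>0$,
\[
e^{-2\gamma}\le1-2\gamma+2\gamma^2<1-2\gamma+5\gamma^2,
\]
whence $\Pi_N^{1/2}>e^{-\Gamma_N}$. The second term of $B_N$ does not depend on
$\theta_0$. Thus, for every $N\ge1$, we have $\delta_N>B_N$ once $|\theta_0|$
is large enough.

The step that fails in the proof of \cite[Proposition 5.2]{FM} is the operator
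norm bound $\|I-\gamma J\|\le e^{-\ul\gamma}$, where $J$ is an average of $Dh$.
The example also applies to the version of the estimate in \cite{FMe}, which
has the same first term.

\subsection{A case where $\delta_N\le B_N$ holds}\label{GRADIENT}

Suppose that $Dh$ is symmetric and that $\gamma_n[H]_1\le1$ for $n\le N$. The
eigenvalues of $Dh$ lie in $[\ul,[H]_1]$, so those of $I-\gamma_nDh$ lie in
$[0,1-\ul\gamma_n]$. The map $\theta\mapsto\theta-\gamma_nh(\theta)$, which
fixes $\theta^*$, is therefore $e^{-\ul\gamma_n}$-Lipschitz. Hence \eqref{MSE}
holds with $e^{-2\ul\gamma_n}$ in place of $\rho_n^2$. The same induction and
$\sqrt{a+b}\le\sqrt a+\sqrt b$ give $\delta_N\le B_N$.

\begin{thebibliography}{99}

\bibitem{Cha} S. Chandak, \emph{Concentration and mean-square bounds for
contractive stochastic approximation: a unified elementary approach},
arXiv:2607.17595 (2026).

\bibitem{DGW} H. Djellout, A. Guillin and L. Wu, \emph{Transportation
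cost-information inequalities and applications to random dynamical systems and
diffusions}, Ann. Probab. \textbf{32} (2004), 2702--2732.

\bibitem{FAD} X. Fan, P. Alquier and P. Doukhan, \emph{Deviation inequalities
for stochastic approximation by averaging}, arXiv:2102.08685 (2021).

\bibitem{FF} M. Fathi and N. Frikha, \emph{Transport-entropy inequalities and
deviation estimates for stochastic approximations schemes}, Electron. J.
Probab. \textbf{18} (2013), no.~67, 1--36.

\bibitem{FM} N. Frikha and S. Menozzi, \emph{Concentration bounds for
stochastic approximations}, Electron. Commun. Probab. \textbf{17} (2012),
no.~47, 1--15. Statements are quoted from the revised version of
arXiv:1204.3730.

\bibitem{FMe} N. Frikha and S. Menozzi, \emph{Erratum: Concentration bounds for
stochastic approximations}, Electron. Commun. Probab. \textbf{17} (2012),
no.~60, 1--2.

\bibitem{GNS} A. Guillin, B. Nectoux and P. Stos, \emph{Uniform-in-time
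concentration in two-layer neural networks via transportation inequalities},
arXiv:2603.01842 (2026).

\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon},
Mathematical Surveys and Monographs 89, Amer. Math. Soc., 2001.

\bibitem{LM} V. Lemaire and S. Menozzi, \emph{On some non asymptotic bounds for
the Euler scheme}, Electron. J. Probab. \textbf{15} (2010), 1645--1681.

\bibitem{MT} F. Malrieu and D. Talay, \emph{Concentration inequalities for
Euler schemes}, in Monte Carlo and Quasi-Monte Carlo Methods 2004, Springer,
2006, 355--371.

\bibitem{MB} E. Moulines and F. Bach, \emph{Non-asymptotic analysis of
stochastic approximation algorithms for machine learning}, Advances in Neural
Information Processing Systems \textbf{24} (2011).

\bibitem{Pag} G. Pag\`es, \emph{Numerical Probability: An Introduction with
Applications to Finance}, Universitext, Springer, 2018.

\end{thebibliography}

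\end{document}
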